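\documentclass[twocolumn,10pt,journal]{IEEEtran}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{cite}

\newtheorem{Construction}{Construction}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Almost Commutative MDS and PMDS Array Codes With Near-Optimal Repair Need Stretched-Exponential Sub-packetization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Maximum distance separable (MDS) array codes with a fixed number of parities can be repaired with $(1+\epsilon)$ times the optimal bandwidth at sub-packetization level $\exp(O(1/\epsilon))$, and such codes serve as the local codes of partial MDS (PMDS) array codes. Whether a level polynomial in $1/\epsilon$ suffices is an open question. In this paper, we give a negative answer for all codes whose parity-check blocks commute, and more generally for all codes whose blocks commute up to errors of small rank. If the commutators of the blocks have average normalized rank at most $\delta$, then a code of length $n$ has sub-packetization level $\exp(\Omega(K\log K))$, where $K=\min\{n^{1/2},\epsilon^{-1/6},\delta^{-1/16}\}$. The bound holds over every field and for every linear repair scheme, and the blocks need not be diagonalizable or close to commuting matrices. The main tool is a way to evaluate polynomials on almost commuting matrices with a rank error that is polynomial in the degree and the number of variables, although the polynomials have exponentially many terms. The question remains open for codes that are far from commutative.
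\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{n} $[n,n-r,\ell]$ maximum distance separable (MDS) array code stores $\ell$ symbols on each of $n$ nodes and tolerates the loss of any $r$ nodes. Rebuilding one node requires downloading at least $(n-1)\ell/r$ symbols \cite{dimakis}, and minimum storage regenerating (MSR) codes meet this bound. Their drawback is the \textit{sub-packetization level} $\ell$. After the work in \cite{twb,gtc}, Alrabiah and Guruswami \cite{ag} proved that $\ell$ is exponential in $n$ for every linear MSR code with $r\ge 2$ fixed.

One way around this obstacle is to allow $(1+\epsilon)$ times the optimal repair bandwidth \cite{rawat}. The codes in \cite{llt}, for example, have $\ell=r^{n'}$ and $\epsilon\le (r-1)/n'$ at every length $n\ge n'$. The same issue arises for partial MDS (PMDS) codes \cite{blaum}. PMDS array codes with MSR local codes were given in \cite{holzbaur}, and Li \textit{et al.} \cite{pmds} lowered their sub-packetization level by using local codes with $(1+\epsilon)$-optimal repair. In this tradeoff $\ell$ no longer grows with $n$, but it is exponential in $1/\epsilon$.

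It is therefore natural to ask whether $\ell$ can be polynomial in $1/\epsilon$. This is a basic case of \cite[Open Problem 9]{survey}, which asks for the tradeoff between repair bandwidth, sub-packetization level and field size. The proof in \cite{ag} counts the linear maps that preserve a family of subspaces exactly, and an error of small rank can destroy almost all of these maps. The recent bounds in \cite{liuwu,wu,zlh} treat one repair instance at a time and depend on the field size. We are not aware of a published bound that is superpolynomial in $1/\epsilon$ for unrestricted linear repair.

Many array codes have parity-check blocks that commute. Examples are scalar MDS codes viewed over a subfield, codes over polynomial rings \cite{blaumroth}, the block Vandermonde codes with commuting matrices in \cite{yebarg}, and all the local codes in \cite{pmds}, including the one built from Jordan blocks. In this paper, we answer the above question for these codes and for a much larger class. The \textit{commutation defect} $\delta$ of a parity-check matrix is, roughly, the average rank of a commutator of two blocks divided by $\ell$ (Definition \ref{Def-defect}). For fixed $r$ we prove that
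\begin{equation}\label{Eqn-main}
\ell\ge e^{\Omega(K\log K)},\quad K=\min\{n^{1/2},\epsilon^{-1/6},\delta^{-1/16}\}.
\end{equation}
Table \ref{Ta:comp} compares this bound with known results.

\begin{table*}[htbp]
\begin{center}
\caption{Sub-packetization level of linear $[n,n-r,\ell]$ MDS array codes with $(1+\epsilon)$-optimal repair bandwidth, for fixed $r\ge2$}\label{Ta:comp}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Type & Excess bandwidth & Parity-check blocks & Sub-packetization level $\ell$\\
\hline
\cite{ag} & Lower bound & $\epsilon=0$ & Arbitrary & $\exp(\Omega(n))$\\
\hline
\cite{llt}, used in \cite{pmds} & Construction & $\epsilon>0$ & Diagonal & $\le r^{\lceil (r-1)/\epsilon\rceil}$\\
\hline
Corollary \ref{Cor-comm} & Lower bound & $\epsilon\ge n^{-3}$ & Commuting & $\exp(\Omega(\epsilon^{-1/6}\log(1/\epsilon)))$\\
\hline
Theorem \ref{Thm-main} & Lower bound & $\epsilon\ge0$ & Commutation defect $\le\delta$ & $\exp(\Omega(K\log K))$, $K$ as in \eqref{Eqn-main}\\
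\hline
\end{tabular}
\end{center}
\end{table*}

The new bound has the following features.
\begin{itemize}
\item Together with the construction in \cite{llt}, it shows that the least sub-packetization level of long codes with commuting blocks is $\exp(\epsilon^{-\Theta(1)})$. The same bounds on the local code apply to PMDS array codes, whatever the field size and the number of global parities.

\item Only the average repair bandwidth is assumed to be small. Helpers may send different amounts of data, and they may compute arbitrary linear combinations. The blocks may have any Jordan structure.

\item It tolerates failures of commutativity. A small fraction of the pairs of nodes may fail to commute altogether, and all the other pairs may fail by a small rank. We never replace the blocks by commuting ones. Such a replacement is a stability problem in the rank metric \cite{elek}, and it is not available here.

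\item It gives a necessary condition on every linear MDS array code. A long code with $\ell$ polynomial in $1/\epsilon$ must have commutators of average rank $\Omega(\ell/\log^{16}\ell)$ (Corollary \ref{Cor-tri}).
\end{itemize}
The result stops short of a full answer in two respects. It does not rule out codes that are far from commutative, and it leaves the exponent of $1/\epsilon$ between $1/6$ and $1$.

The proof attaches an $\ell\times\ell$ matrix $x_j$ to each of $m$ nodes. If $\ell$ is small, then the $x_j$ satisfy many polynomial relations, whereas efficient repair should make them independent. The difficulty is that a relation has exponentially many terms, so rank errors cannot be added term by term. We adjoin auxiliary shift operators $\tau_j$ and observe that, for each $\omega\ne0$, the tuple $(x_j+\omega\tau_j)$ is close to a commuting tuple. We evaluate a polynomial on these commuting tuples and extrapolate to $\omega=0$. The result is nearly independent of the auxiliary space, so it is approximately described by $\ell^2$ parameters.

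Several ideas are borrowed. We use Pl\"unnecke's inequality for subspaces \cite{lecouvey} with the proof of Petridis \cite{petridis}. Growth of subspaces under commuting diagonal matrices was used for interference alignment in \cite{liozgur}. Removing an auxiliary register by interpolation is inspired by catalytic computation \cite{cookmertz}, and transferring an approximate tensor factor to an exact one is inspired by \cite{chao}. Rounding almost invariant subspaces is studied in \cite{kazhdan,ryan}, and the tangent space argument in Theorem \ref{Thm-descent} follows \cite{cohen}.

The paper proceeds as follows. Section \ref{sec:pre} collects definitions and tools. Section \ref{sec:calc} develops the polynomial calculus for almost commuting matrices. Section \ref{sec:bound} proves the lower bound, and Section \ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:pre}
We write $[a,b)=\{a,a+1,\ldots,b-1\}$ and $[X,Y]=XY-YX$. All vector spaces are finite-dimensional over a field $\F$. Extending $\F$ changes no rank, so we assume that $\F$ is algebraically closed. For a linear map $X$ into a space $U$, let $\rk X=\rank X/\dim U$. An operator on one factor of a tensor product also denotes its tensor product with the identity, which has the same value of $\rk$. For subspaces $Y,Y'\subset U$, let
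\begin{equation*}
\dist(Y,Y')=\frac{\dim(Y+Y')-\dim(Y\cap Y')}{\dim U},
\end{equation*}
which is a metric. The space of polynomials of degree at most $k$ in commuting variables $X_0,\ldots,X_{m-1}$ is $\cP_k$, and $X^T=\prod_{j\in T}X_j$. The standard basis of $\F^r$ is $e_0,\ldots,e_{r-1}$, and $E_{pq}$ is the matrix unit sending $e_q$ to $e_p$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $r$.

\subsection{MDS and PMDS Array Codes}
Let an $[n,n-r,\ell]$ array code have the parity-check matrix $H=(A_{t,j})_{t\in[0,r),j\in[0,n)}$ with $\ell\times\ell$ blocks, and let $H[j]$ be its $j$-th block column. The code is MDS if every $r$ block columns form a nonsingular matrix.

A linear repair scheme for node $i$ is given by an $\ell\times r\ell$ matrix $R_i$ such that $R_iH[i]$ is nonsingular. Node $j\ne i$ sends $\beta_{i,j}=\rank(R_iH[j])$ symbols (see, e.g., \cite{zlh}). We say that the code has \textit{$(1+\epsilon)$-optimal average repair bandwidth} if the $R_i$ can be chosen so that
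\begin{equation}\label{Eqn-avg}
\frac1n\sum_{i}\sum_{j\ne i}\beta_{i,j}\le(1+\epsilon)\frac{(n-1)\ell}{r}.
\end{equation}

\begin{Definition}\label{Def-defect}
For nodes $i,j$, let $\delta_{i,j}=\max_{t,u}\rk[A_{t,i},A_{u,j}]$. The \emph{commutation defect} of $H$ is
\begin{equation*}
\max\Big\{\frac1n\sum_i\delta_{i,i},\ \frac1{n(n-1)}\sum_{i\ne j}\delta_{i,j}\Big\}.
\end{equation*}
The commutation defect of a code is the least defect of any of its parity-check matrices. A code of defect $0$ is called \emph{commutative}.
\end{Definition}

A $(\mu,n;r,s)$ PMDS array code \cite{holzbaur} has $\mu$ groups of $n$ nodes. Each group forms an $[n,n-r,\ell]$ MDS array code, called a local code, and the whole code corrects $r$ erasures per group together with $s$ further erasures. As in \cite{holzbaur,pmds}, a single failed node is repaired within its group.

\subsection{Rank of a Space of Matrices}
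We need to measure errors that are common to a whole space of matrices. For a subspace $\cL\subset\End(U)$, let
\begin{equation*}
\kappa(\cL)=\min_{Y\subset U}\frac{\codim Y+\dim\cL Y}{\dim U},
\end{equation*}
where $Y$ runs over subspaces and $\cL Y$ is the span of all $Xv$ with $X\in\cL$ and $v\in Y$. This is the normalized noncommutative rank \cite{fortin}. For linear maps $\Lambda,\Lambda':S\to\End(U)$, we write $\Lambda\approx_a\Lambda'$ if $\kappa((\Lambda-\Lambda')(S))\le a$.

\begin{Lemma}\label{Le-kappa}
For $\cL,\cL'\subset\End(U)$ and $X,X'\in\End(U)$, the following hold.
\begin{itemize}
\item[i)] $\rk X\le\kappa(\cL)$ if $X\in\cL$, and $\kappa(X\End(U))\le\rk X$.
\item[ii)] $\kappa(\cL+\cL')\le\kappa(\cL)+\kappa(\cL')$ and $\kappa(X\cL X')\le\kappa(\cL)$.
\item[iii)] $\kappa(I_Z\otimes\cL)=\kappa(\End(Z)\otimes\cL)=\kappa(\cL)$ for every $Z\ne0$.
\end{itemize}
\end{Lemma}
\begin{proof}
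Part i) is immediate. For ii), use the intersection of two optimal subspaces, and the preimage of an optimal subspace under $X'$. Using $Z\otimes Y$ gives $\kappa(I_Z\otimes\cL)\le\kappa(\End(Z)\otimes\cL)\le\kappa(\cL)$. Conversely, let $Y\subset Z\otimes U$. A complete flag of $Z$ filters $Z\otimes U$ with quotients isomorphic to $U$. Let $Y_a$ and $M_a$ be the $a$-th graded pieces of $Y$ and $(I_Z\otimes\cL)Y$. Then $\cL Y_a\subset M_a$, so $\codim Y_a+\dim M_a\ge\kappa(\cL)\dim U$. Summing over $a$ proves iii).
\end{proof}

In particular, $\Lambda\approx_a\Lambda'$ implies $|\kappa(\Lambda(J))-\kappa(\Lambda'(J))|\le a$ for every subspace $J\subset S$. The next lemma says that passing to leading terms does not increase $\kappa$. If $S=S_0\oplus S_1$ and $J\subset S$, let $J^\sharp$ be the sum of $J\cap S_0$ and the projection of $J$ to $S_1$. Note that $\dim J^\sharp=\dim J$.

\begin{Lemma}\label{Le-lead}
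Let $S=S_0\oplus S_1$, and let $U=U_0\oplus U_1$ have the projections $Q_0,Q_1$. Let $\Lambda:S\to\End(U)$ be linear, with $\Lambda(S_0)$ preserving $U_0$ and $U_1$. For $F_0\in S_0$ and $F_1\in S_1$, put
\begin{equation*}
\Lambda^\sharp(F_0+F_1)=\Lambda(F_0)+Q_1\Lambda(F_1)Q_0.
\end{equation*}
Then $\kappa(\Lambda^\sharp(J^\sharp))\le\kappa(\Lambda(J))$ for every subspace $J\subset S$.
\end{Lemma}
\begin{proof}
Let $Y\subset U$ and $M=\Lambda(J)Y$. It suffices to show that $\Lambda^\sharp(J^\sharp)Y^\sharp\subset M^\sharp$. If $F\in J\cap S_0$, then $\Lambda(F)$ maps $Y\cap U_0$ into $M\cap U_0$ and $Q_1Y$ into $Q_1M$. If $F=F_0+F_1\in J$, then $\Lambda^\sharp(F_1)$ vanishes on $Q_1Y$. For $v\in Y\cap U_0$ it gives $Q_1\Lambda(F_1)v=Q_1\Lambda(F)v\in Q_1M$.
\end{proof}

\subsection{Pl\"unnecke's Inequality for Subspaces}
The following form of Pl\"unnecke's inequality adapts the argument of \cite{petridis} (see also \cite{lecouvey}). We include the proof.

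\begin{Lemma}\label{Le-Plunnecke}
Let $\cP_k$ act on a space through commuting operators $y_0,\ldots,y_{m-1}$, where $k\ge1$. Let $\Gamma$ be a subspace with $\dim\cP_1\Gamma\le\dim\Gamma+\rho$. Then some $\Gamma'\subset\Gamma$ satisfies
\begin{equation*}
\dim\Gamma/\Gamma'\le k\rho,\qquad \dim\cP_k\Gamma'\le\dim\Gamma'+2k\rho.
\end{equation*}
\end{Lemma}
\begin{proof}
Put $\Gamma_0=0$. While $\Gamma_{a-1}\ne\Gamma$, choose $\Gamma_a$ with $\Gamma_{a-1}\subsetneq\Gamma_a\subset\Gamma$ to minimize
\begin{equation*}
K_a=\frac{\dim\cP_1\Gamma_a-\dim\cP_1\Gamma_{a-1}}{d_a},\quad d_a=\dim\Gamma_a/\Gamma_{a-1}.
\end{equation*}
Then $1\le K_1\le K_2\le\cdots$ and $\sum_a(K_a-1)d_a\le\rho$.

Fix $a$ and let $M_i=\cP_i\Gamma_a/\cP_i\Gamma_{a-1}$. Elements of $\cP_j$ induce maps $M_i\to M_{i+j}$ that compose as polynomials multiply. By minimality, $\dim\cP_1Y\ge K_a\dim Y$ for all $Y\subset M_0$, with equality for $Y=M_0$. Let $C'\subset\cP_i$ be a subspace, $C=C'+\F f$ with $f\in\cP_i$, and $Y=\{v\in M_0:fv\in C'M_0\}$. Since $f\cP_1Y\subset\cP_1C'M_0$, we have
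\begin{align*}
&\dim\cP_1CM_0-\dim\cP_1C'M_0\le\dim\cP_1M_0-\dim\cP_1Y\\
&\quad\le K_a\dim M_0/Y=K_a(\dim CM_0-\dim C'M_0).
\end{align*}
Adding a basis of $\cP_i$ one element at a time gives $\dim M_{i+1}\le K_a\dim M_i$. Hence $\dim M_k\le K_a^kd_a$.

Let $\Gamma'$ be the last $\Gamma_a$ with $K_a\le1+1/k$, or $0$ if there is none. The remaining $d_a$ sum to at most $k\rho$. For $K_a\le1+1/k$ we have $K_a^k\le1+2k(K_a-1)$, which gives the second inequality.
\end{proof}

We use this lemma only through the following consequence.

\begin{Lemma}\label{Le-Lip}
Let $y$ and $y'$ be two commuting $m$-tuples on $U$, and let $E\in\End(U)$. Then, as linear maps of $F\in\cP_k$,
\begin{equation*}
F(y')E\approx_{3ka}EF(y),\quad\text{where } a=\sum_j\rk(y'_jE-Ey_j).
\end{equation*}
\end{Lemma}
\begin{proof}
Apply Lemma \ref{Le-Plunnecke} to the operators $y_j\oplus y'_j$ and the graph $\Gamma$ of $E$, with $\rho=a\dim U$. Then $\Gamma'$ is the graph of $E$ over a subspace $Y$ of codimension at most $k\rho$. The map $(v,v')\mapsto v'-Ev$ vanishes on $\Gamma'$, so it sends $\cP_k\Gamma'$ to a space of dimension at most $2k\rho$. That space contains $(F(y')E-EF(y))Y$ for all $F\in\cP_k$.
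\end{proof}

\section{A Polynomial Calculus for Almost Commuting Matrices}\label{sec:calc}
In this section, we define a substitute $G(F)$ for the value of a polynomial $F$ at an almost commuting tuple. We first show that it behaves like an evaluation, and then that it satisfies nearly as many relations as an evaluation on the original space would.

\subsection{The Construction}

\begin{Construction}\label{Con-G}
Let $k\ge1$ and $0<\delta\le1/m$. Let $x_0,\ldots,x_{m-1}\in\End(V)$ satisfy
\begin{equation}\label{Eqn-almost}
\sum_{i<j}\rk[x_i,x_j]\le m^2\delta.
\end{equation}
Put $L=\lceil(m\delta)^{-1/2}\rceil$ and
\begin{equation*}
W=\F[t_0,\ldots,t_{m-1}]/(t_0^L,\ldots,t_{m-1}^L),\quad U=V\otimes W.
\end{equation*}
Let $\tau_j\in\End(W)$ be multiplication by $t_j$. Let $D_{j,b}\in\End(W)$ send $t_j^a$ to $\binom ab t_j^{a-b}$ for $a\in[0,L)$ and act trivially on the other variables. For $\omega\in\F\setminus\{0\}$, define the unipotent operators
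\begin{equation*}
T_{j,\omega}=\sum_{b=0}^{L-1}\omega^{-b}x_j^b\otimes D_{j,b},
\end{equation*}
and let
\begin{equation*}
T_\omega=T_{0,\omega}\cdots T_{m-1,\omega},\qquad y_j^\omega=\omega T_\omega\tau_jT_\omega^{-1}.
\end{equation*}
For each $\omega$, the operators $y^\omega_0,\ldots,y^\omega_{m-1}$ commute. Fix a set $\Xi$ of $k+1$ nonzero scalars, and scalars $c_\omega$ such that $\sum_{\omega\in\Xi}c_\omega f(\omega)=f(0)$ whenever $\deg f\le k$. Define the linear map $G:\cP_k\to\End(U)$ by
\begin{equation*}
G(F)=\sum_{\omega\in\Xi}c_\omega F(y^\omega).
\end{equation*}
\end{Construction}

The errors below are expressed in terms of
\begin{equation}\label{Eqn-sigma}
\sigma=3m^{3/2}\delta^{1/2},\qquad\lambda=6k(k+1)^2\sigma.
\end{equation}
Let $\tilde W$ be a second copy of $W$. A tilde marks the corresponding operators on $V\otimes\tilde W$.

\begin{Theorem}\label{Thm-calc}
The map $G$ in Construction \ref{Con-G} satisfies $G(1)=I$ and has the following properties.
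\begin{itemize}
\item[i)] $G\approx_\lambda\tilde G$ as maps from $\cP_k$ to $\End(V\otimes W\otimes\tilde W)$.
\item[ii)] For every $j$, $G(X_jF)\approx_{2\lambda}x_jG(F)$ as maps of $F\in\cP_{k-1}$.
\item[iii)] Let $E\in\End(V)$ and $B\subset[0,m)$. As maps of the polynomials $F\in\cP_k$ in the variables $X_i$, $i\in B$, we have $G(F)E\approx_aEG(F)$ with
\begin{equation*}
a=3k(k+1)\Big(2\sigma+\sum_{i\in B}\rk[E,x_i]\Big).
\end{equation*}
\end{itemize}
\end{Theorem}

\begin{proof}
Since $\sum_\omega c_\omega=1$, we have $G(1)=I$. We claim that
\begin{equation}\label{Eqn-near}
\sum_j\rk(y^\omega_j-x_j-\omega\tau_j)\le\sigma.
\end{equation}
By the binomial theorem, $T_{j,\omega}$ sends $v\otimes t_j^a$ to $(\omega^{-1}x_j+\tau_j)^a(v\otimes1)$. Thus $\omega T_{j,\omega}\tau_j$ and $(x_j+\omega\tau_j)T_{j,\omega}$ agree on all monomials of degree at most $L-2$ in $t_j$, and
\begin{equation*}
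\rk(\omega T_{j,\omega}\tau_jT_{j,\omega}^{-1}-x_j-\omega\tau_j)\le1/L.
\end{equation*}
For $i\ne j$, the operator $T_{i,\omega}$ commutes with $\tau_j$. The image of $[T_{i,\omega},x_j]$ lies in $\big(\sum_{b<L}x_i^b[x_i,x_j]V\big)\otimes W$, so $\rk[T_{i,\omega},x_j]\le L\rk[x_i,x_j]$. Conjugating $\omega\tau_j$ by the factors of $T_\omega$ from right to left now gives
\begin{equation*}
\rk(y^\omega_j-x_j-\omega\tau_j)\le\frac1L+L\sum_{i<j}\rk[x_i,x_j].
\end{equation*}
The sum over $j$ is at most $m/L+Lm^2\delta\le\sigma$, which is \eqref{Eqn-near}.

Let $\omega,\xi\in\Xi$. The tuples $y^\omega+\xi\tilde\tau$ and $\tilde y^\xi+\omega\tau$ are both commuting, and by \eqref{Eqn-near} each has total distance at most $\sigma$ from $x+\omega\tau+\xi\tilde\tau$. Lemma \ref{Le-Lip} with $E=I$ gives
\begin{equation}\label{Eqn-grid}
F(y^\omega+\xi\tilde\tau)\approx_{6k\sigma}F(\tilde y^\xi+\omega\tau).
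\end{equation}
The function $z\mapsto F(y^\omega+z\tilde\tau)$ is a polynomial of degree at most $k$ with operator coefficients. Therefore
\begin{equation}\label{Eqn-interp}
F(y^\omega)=\sum_{\xi\in\Xi}c_\xi F(y^\omega+\xi\tilde\tau),
\end{equation}
and likewise with the two copies exchanged. We now prove the three properties.
\begin{itemize}
\item Multiply \eqref{Eqn-grid} by $c_\omega c_\xi$ and sum over the $(k+1)^2$ pairs. By \eqref{Eqn-interp}, the two sides become $G(F)$ and $\tilde G(F)$. This proves i).

\item Let $F\in\cP_{k-1}$. By \eqref{Eqn-near} and Lemma \ref{Le-kappa},
\begin{equation*}
G(X_jF)\approx_{(k+1)\sigma}x_jG(F)+\tau_j\sum_\omega c_\omega\omega F(y^\omega).
\end{equation*}
By \eqref{Eqn-interp} and \eqref{Eqn-grid},
\begin{equation*}
\sum_\omega c_\omega\omega F(y^\omega)\approx_\lambda\sum_\xi c_\xi\sum_\omega c_\omega\omega F(\tilde y^\xi+\omega\tau).
\end{equation*}
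Each inner sum is zero, because $zF(\tilde y^\xi+z\tau)$ has degree at most $k$ and vanishes at $z=0$. Lemma \ref{Le-kappa}-iii) lets us drop the factor $\tilde W$. As $(k+1)\sigma\le\lambda$, this proves ii).

\item Since $E$ commutes with $\tau_i$, \eqref{Eqn-near} gives $\sum_{i\in B}\rk[E,y_i^\omega]\le2\sigma+\sum_{i\in B}\rk[E,x_i]$. Apply Lemma \ref{Le-Lip} with $y=y'=(y_i^\omega)_{i\in B}$ and sum over $\omega\in\Xi$. This proves iii).
\end{itemize}
\end{proof}

\subsection{Relations Forced by a Small Dimension}
The operators $G(F)$ act on $U$, whose dimension is exponentially larger than that of $V$. The next theorem shows that the number of relations among them is nevertheless governed by $\dim V$.

\begin{Theorem}\label{Thm-descent}
Every subspace $S\subset\cP_k$ contains a subspace $J$ with
\begin{equation*}
\dim S/J\le(\dim V)^2,\qquad\kappa(G(J))\le8\lambda.
\end{equation*}
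\end{Theorem}

\begin{proof}
Let $\mathcal{G}\subset\mathrm{GL}(W)$ be the group of monomial matrices whose nonzero entries lie in a fixed nontrivial finite subgroup of $\F\setminus\{0\}$. This group is finite and spans $\End(W)$.

Fix $F\in S$. Every $g\in\mathcal{G}$ commutes with $\tilde G(F)$, so Theorem \ref{Thm-calc}-i) gives $\rk(gG(F)g^{-1}-G(F))\le2\lambda$. Let $\Gamma_F\subset U\oplus U=(V\oplus V)\otimes W$ be the graph of $G(F)$. The distance between the graphs of $X,X'\in\End(U)$ is $\rk(X-X')$, and hence $\dist(\Gamma_F,g\Gamma_F)\le2\lambda$. On subspaces $Y\subset U\oplus U$, consider
\begin{equation*}
\phi(Y)=\frac1{|\mathcal{G}|}\sum_{g\in\mathcal{G}}\dist(Y,g\Gamma_F).
\end{equation*}
For fixed $\Gamma$, the function $\dim(Y+\Gamma)$ is submodular and $\dim(Y\cap\Gamma)$ is supermodular. Thus $\phi(Y+Y')+\phi(Y\cap Y')\le\phi(Y)+\phi(Y')$, and $\phi$ has a unique largest minimizer. This minimizer is $\mathcal{G}$-invariant, so it equals $M\otimes W$ for some $M\subset V\oplus V$. By invariance and minimality,
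\begin{equation}\label{Eqn-round}
\dist(M\otimes W,\Gamma_F)=\phi(M\otimes W)\le\phi(\Gamma_F)\le2\lambda.
\end{equation}

Next we count dimensions. For each $d$, the pairs $(F,M)$ with $\dim M=d$ and $\dist(M\otimes W,\Gamma_F)\le2\lambda$ form a closed subset of the product of $S$ and a Grassmannian. The Grassmannian has dimension at most $(\dim V)^2$. By \eqref{Eqn-round}, these finitely many sets project onto $S$, so one of them has dimension at least $\dim S$. Its fiber over some $M$ then has dimension at least $\dim S-(\dim V)^2$. Any $F,F'$ in this fiber satisfy $\rk G(F-F')\le4\lambda$. After a translation, we obtain an irreducible variety $\mathcal{Z}\subset S$ of dimension at least $\dim S-(\dim V)^2$ on which $\rk G(F)\le4\lambda$.

Choose $F_*\in\mathcal{Z}$ for which $\rho=\rank G(F_*)$ is largest, and let
\begin{equation*}
J=\{F\in S:G(F)\ker G(F_*)\subset G(F_*)U\}.
\end{equation*}
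Take bases in which $G(F_*)=\mathrm{diag}(I_\rho,0)$. All minors of order $\rho+1$ of $G(F)$ vanish on $\mathcal{Z}$. The differentials at $F_*$ of those minors that contain the leading $\rho\times\rho$ block are the entries of the lower right block of $G(F)$. Hence $J$ contains the Zariski tangent space of $\mathcal{Z}$ at $F_*$, and $\dim J\ge\dim\mathcal{Z}$. Taking $Y=\ker G(F_*)$ in the definition of $\kappa$ gives $\kappa(G(J))\le2\rho/\dim U\le8\lambda$.
\end{proof}

\begin{Remark}
Evaluating $F$ term by term, with a fixed order of the variables, also gives a subspace of relations of codimension at most $(\dim V)^2$. However, the errors in the analogue of Theorem \ref{Thm-calc}-iii) can then be exponential in $k$. Construction \ref{Con-G} provides both properties with polynomial errors.
\end{Remark}

\section{A Lower Bound on the Sub-packetization Level}\label{sec:bound}
In this section, we show that efficient repair rules out the relations given by Theorem \ref{Thm-descent}. We first treat explicit model operators, then reduce almost commuting operators to the model, and finally extract such operators from a code. Throughout, $r\ge2$, $k\ge1$ and $m=2rk^2$.

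\subsection{The Model Operators}
For $T\subset[0,m)$ and $0\le j\le m$, let $N_{T,j}$ be the operator on $Z_j=(\F^r)^{\otimes j}$ whose $i$-th factor is $E_{10}$ if $i\in T$ and $I_r$ otherwise. Here $Z_0=\F$.

\begin{Lemma}\label{Le-model}
Let $\cT$ contain at least half of the $k$-subsets of $[0,m)$, and let $\cL$ be the span of $\{N_{T,m}:T\in\cT\}$. Then $\kappa(\cL)\ge1/8$.
\end{Lemma}
\begin{proof}
Index the standard basis of $Z_m$ by words $a\in[0,r)^m$, ordered lexicographically. Form a bipartite graph on two copies of this set. For each $k$-set $T$ and each $a$ that vanishes on $T$, join $a$ on the left to $a+1_T$ on the right. Call this edge good if $T\in\cT$.

Let $Y\subset Z_m$ be a subspace. If $v\in Y$ has leading word $a$ and $a$ vanishes on $T$, then $N_{T,m}v$ has leading word $a+1_T$. Consider the left vertices that are not leading words of $Y$, together with the right vertices that are leading words of $\cL Y$. They cover all good edges, and there are $\codim Y+\dim\cL Y$ of them. It remains to bound the size of such a cover from below.

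Let $C(u,z)$ be the set of words with $z$ zeros and $u-z$ ones. For $k\le z\le u$, the graph between $C(u,z)$ on the left and $C(u,z-k)$ on the right is biregular, and these graphs are vertex-disjoint. By symmetry, every $T$ labels the same number of edges in such a graph, so at least half of its edges are good. Covering them takes at least $\frac12\min\{|C(u,z)|,|C(u,z-k)|\}$ vertices.

We have $|C(u,z)|=r^mp(u)b_u(z)$, where $p$ is the binomial distribution with parameters $m$ and $2/r$, and $b_u(z)=2^{-u}\binom uz$. Since $b_u$ is unimodal and at most $u^{-1/2}$,
\begin{equation*}
\sum_z\min\{b_u(z),b_u(z-k)\}\ge1-\frac k{\sqrt u}\ge\frac12
\end{equation*}
for $u\ge4k^2$. The mean of $p$ is the integer $4k^2$, which is therefore its median \cite{kaas}. Hence the cover has at least $r^m/8$ vertices.
\end{proof}

\subsection{A Dimension Bound}
The next definition describes an approximate tensor factor $\F^r$ that is moved by $x_j$ and ignored by the other operators.

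\begin{Definition}\label{Def-iso}
A tuple $x_0,\ldots,x_{m-1}\in\End(V)$ \emph{isolates $j$ with error $\eta_j$} if there are an identification $V=\F^r\otimes Y$ and operators $z_i\in\End(Y)$, $i\ne j$, such that
\begin{equation*}
\rk(x_jE_{00}-E_{10})+\sum_{i\ne j}\rk(x_i-I_r\otimes z_i)\le\eta_j.
\end{equation*}
The identifications for different $j$ may be unrelated.
\end{Definition}

\begin{Theorem}\label{Thm-dim}
There is $c_0=c_0(r)>0$ with the following property. Let $x_0,\ldots,x_{m-1}\in\End(V)$ satisfy \eqref{Eqn-almost} with $\delta>0$, and let them isolate each $j$ with error $\eta_j$. If
\begin{equation*}
k^{16}\delta\le c_0\quad\text{and}\quad k^2\sum_j\eta_j\le c_0,
\end{equation*}
then $(\dim V)^2>\frac12\binom mk$.
\end{Theorem}

\begin{proof}
We may assume $m\delta\le1$ by taking $c_0$ small. Let $G$ be as in Construction \ref{Con-G}, and let $S$ be the span of the monomials $X^T$ with $|T|=k$. For $0\le j\le m$, define the linear map $\Lambda_j:S\to\End(Z_j\otimes U)$ by
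\begin{equation*}
\Lambda_j(X^T)=N_{T,j}\otimes G(X^{T\cap[j,m)}).
\end{equation*}
Thus $\Lambda_0=G$ on $S$, and $\Lambda_m(X^T)=N_{T,m}\otimes I$.

Let $J_0\subset S$ be the subspace given by Theorem \ref{Thm-descent}. Put $J_{j+1}=J_j^\sharp$, taken with respect to $S=S_0\oplus S_1$, where $S_0$ is spanned by the monomials without $X_j$ and $S_1$ by those with $X_j$. By induction, $J_j$ is spanned by polynomials that are homogeneous in each of $X_0,\ldots,X_{j-1}$. So $J_m$ is spanned by monomials, and it omits at most $(\dim V)^2$ of them.

We claim that, with $\alpha_j=6rk(k+1)(\eta_j+\sigma)$,
\begin{equation}\label{Eqn-step}
\kappa(\Lambda_{j+1}(J_{j+1}))\le\kappa(\Lambda_j(J_j))+3\alpha_j+2\lambda+\eta_j.
\end{equation}
Use the identification that isolates $j$ to write $U=\F^r\otimes U'$. For $F\in\cP_k$ not involving $X_j$, let $G'(F)\in\End(U')$ be the $(0,0)$ block of $G(F)$. Then
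\begin{equation*}
G(F)-I_r\otimes G'(F)=\sum_{p\in[0,r)}[G(F),E_{p0}]E_{0p}.
\end{equation*}
Since $\sum_{i\ne j}\rk[E_{p0},x_i]\le2\eta_j$, Theorem \ref{Thm-calc}-iii) gives
\begin{equation}\label{Eqn-block}
G\approx_{\alpha_j}I_r\otimes G'
\end{equation}
on these polynomials. Put $x'_j=x_j(I-E_{00})+E_{10}$, so that $\rk(x_j-x_j')\le\eta_j$ and $x_j'E_{00}=E_{10}$. Writing $T'=T\cap[j+1,m)$, define
\begin{equation*}
\Lambda(X^T)=\begin{cases}
N_{T,j}\otimes\big(I_r\otimes G'(X^{T'})\big),&j\notin T,\\
N_{T,j}\otimes x_j'\big(I_r\otimes G'(X^{T'})\big),&j\in T.
\end{cases}
\end{equation*}
The values of $\Lambda_j-\Lambda$ lie in $\End(Z_j)\otimes\cL$, where $\cL$ is the sum of four spaces. They are the space of errors in \eqref{Eqn-block}, its product with $x_j$, the space of errors in Theorem \ref{Thm-calc}-ii), and $(x_j-x_j')\End(U)$. By Lemma \ref{Le-kappa},
\begin{equation}\label{Eqn-mod}
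\Lambda_j\approx_{2\alpha_j+2\lambda+\eta_j}\Lambda.
\end{equation}

Now apply Lemma \ref{Le-lead} to $\Lambda$, splitting the factor $\F^r$ of $U$ into the span of $e_0$ and the span of $e_1,\ldots,e_{r-1}$. As $x_j'E_{00}=E_{10}$, we get
\begin{equation*}
\Lambda^\sharp(X^T)=N_{T,j+1}\otimes G'(X^{T'})
\end{equation*}
on $Z_{j+1}\otimes U'$, and $\kappa(\Lambda^\sharp(J_{j+1}))\le\kappa(\Lambda(J_j))$. Replacing $G'$ by $I_r\otimes G'$ does not change $\kappa$, by Lemma \ref{Le-kappa}-iii). By \eqref{Eqn-block}, the resulting map is within $\alpha_j$ of $\Lambda_{j+1}$. Together with \eqref{Eqn-mod}, this proves \eqref{Eqn-step}.

Finally, sum \eqref{Eqn-step} over $j$ and use $\kappa(\Lambda_0(J_0))\le8\lambda$. By \eqref{Eqn-sigma}, we have $\sigma=O(k^3\delta^{1/2})$ and $\lambda=O(k^6\delta^{1/2})$. Therefore
\begin{equation*}
\kappa(\Lambda_m(J_m))=O\Big(k^8\delta^{1/2}+k^2\sum_j\eta_j\Big),
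\end{equation*}
which is less than $1/8$ if $c_0$ is small enough. By Lemmas \ref{Le-kappa}-iii) and \ref{Le-model}, $J_m$ omits more than half of the $\binom mk$ monomials.
\end{proof}

\subsection{Application to MDS and PMDS Array Codes}
The following lemma produces the operators required in Theorem \ref{Thm-dim}. The normalization by a reference node follows the exact case in \cite{twb,ag}.

\begin{Lemma}\label{Le-reduce}
Let $n\ge m+r+1$ and $\epsilon,\delta>0$. Suppose that an $[n,n-r,\ell]$ MDS array code has $(1+\epsilon)$-optimal average repair bandwidth and commutation defect at most $\delta$. Then there are operators $x_0,\ldots,x_{m-1}$ on a space of dimension $r\ell$ that isolate each $j$ with error $\eta_j$ and satisfy
\begin{equation*}
\sum_{i<j}\rk[x_i,x_j]=O(m^2\delta),\quad\sum_j\eta_j=O(m^2(\epsilon+\delta)).
\end{equation*}
\end{Lemma}

\begin{proof}
Replace the code and its repair schemes by the direct sum of $r$ copies. This keeps $\epsilon$ and all $\delta_{i,j}$, and the sub-packetization level becomes $N=r\ell$. Let $V=\F^N$ and $\pi_j=H[j]^\top:V^r\to V$. By the MDS property, any $r$ of the $\pi_j$ together form an isomorphism of $V^r$. The column space $W_i$ of $R_i^\top$ has dimension $N$, and it satisfies $\pi_iW_i=V$ and $\dim\pi_jW_i=\beta_{i,j}$ for $j\ne i$.

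Firstly, we bound the excess of the helpers. Put $\varepsilon_{i,j}=\beta_{i,j}/N-1/r$, and let $\varepsilon^+_{i,j}$ be its positive part. For fixed $i$, any $r$ of the $n-1$ numbers $\varepsilon_{i,j}$ have a nonnegative sum. If $h\ge1$ of them are negative, then $h<r$, and their absolute values sum to at most the sum of the $r-h$ smallest nonnegative ones. The latter is at most $\frac{r-h}{n-1-h}\sum_j\varepsilon^+_{i,j}\le\frac12\sum_j\varepsilon^+_{i,j}$. Thus $\sum_j\varepsilon^+_{i,j}\le2\sum_j\varepsilon_{i,j}$. By \eqref{Eqn-avg}, the average of $\varepsilon^+_{i,j}$ over $i\ne j$ is at most $2\epsilon/r$.

Secondly, we define the operators. Choose a uniformly random sequence of $m+r+1$ distinct nodes, and name them $p_0,\ldots,p_{r-1}$, $o$, and $0,\ldots,m-1$. For $j\in[0,m)\cup\{o\}$, write $\pi_j=\sum_tC_{t,j}\pi_{p_t}$. The MDS property makes every $C_{t,j}$ invertible. For $j\in[0,m)$, put
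\begin{equation*}
\Phi_{t,j}=C_{0,j}^{-1}C_{t,j}C_{t,o}^{-1}C_{0,o},\qquad x_j=\Phi_{1,j},
\end{equation*}
so that $\Phi_{0,j}=I$.

Let $\Delta_{i,j}$ be the sum of $\delta_{a,b}$ over all $a,b\in\{i,j,o,p_0,\ldots,p_{r-1}\}$. Each $\Phi_{t,j}$ arises from the transposed blocks of these nodes by $O(1)$ sums, products and inversions of matrices or block matrices. Commutator rank with a fixed operator is subadditive under sums and products, and it is unchanged by inversion. For a block matrix, we take the commutator with the block diagonal copy of the operator. Applying this observation in each argument of the commutator gives
\begin{equation}\label{Eqn-Phi}
\rk[\Phi_{t,i},\Phi_{u,j}]=O(\Delta_{i,j}).
\end{equation}

Thirdly, we show that each $i\in[0,m)$ is isolated. Put $S_t=\pi_{p_t}W_i$ and $\nu_i=\varepsilon^+_{i,o}+\sum_t\varepsilon^+_{i,p_t}$. In the coordinates $(\pi_{p_t})_t$, the space $W_i$ lies in $\bigoplus_tS_t$ with codimension at most $\nu_iN$. Also $|\dim S_t-N/r|\le\nu_iN$. For $j\in[0,m)\cup\{o\}$ with $j\ne i$, it follows that
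\begin{equation*}
\dim\sum_tC_{t,j}S_t\le(1/r+\varepsilon^+_{i,j}+\nu_i)N,
\end{equation*}
and hence
\begin{equation}\label{Eqn-align}
\dist(C_{t,j}S_t,C_{0,j}S_0)=O(\varepsilon^+_{i,j}+\nu_i).
\end{equation}
Choose $Y\subset V$ of dimension $N/r$ with $\dist(Y,S_0)\le\nu_i$. By \eqref{Eqn-align} with $j=o$,
\begin{equation}\label{Eqn-transfer}
\dist(\Phi_{t,j}Y,C_{0,j}^{-1}C_{t,j}S_t)=O(\nu_i)
\end{equation}
for all $j\in[0,m)$. For $j\ne i$, \eqref{Eqn-align} and \eqref{Eqn-transfer} give $\dist(x_jY,Y)=O(\varepsilon^+_{i,j}+\nu_i)$. Composing $x_j|_Y$ with a projection onto $Y$ yields $z_j\in\End(Y)$ with
\begin{equation}\label{Eqn-z}
\rank(x_j|_Y-z_j)=O(\varepsilon^+_{i,j}+\nu_i)N.
\end{equation}

Since $\pi_iW_i=V$, we have $\sum_tC_{t,i}S_t=V$. By \eqref{Eqn-transfer} with $j=i$, the map
\begin{equation*}
\Theta:\F^r\otimes Y\to V,\qquad e_t\otimes v\mapsto\Phi_{t,i}v,
\end{equation*}
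has corank $O(\nu_i)N$. Choose an isomorphism $\hat\Theta$ with $\rk(\hat\Theta-\Theta)=O(\nu_i)$. We have $x_i\Theta E_{00}=\Theta E_{10}$. For $j\ne i$, \eqref{Eqn-Phi} and \eqref{Eqn-z} give
\begin{equation*}
\rk\big(x_j\Theta-\Theta(I_r\otimes z_j)\big)=O(\Delta_{i,j}+\varepsilon^+_{i,j}+\nu_i).
\end{equation*}
So the identification $\hat\Theta$ isolates $i$ with error
\begin{equation*}
\eta_i=O\Big(\sum_{j\in[0,m)\setminus\{i\}}(\Delta_{i,j}+\varepsilon^+_{i,j}+\nu_i)\Big).
\end{equation*}

Lastly, over the random choice of nodes, $\Delta_{i,j}$ has expectation $O(\delta)$, while $\varepsilon^+_{i,j}$ and $\nu_i$ have expectation $O(\epsilon)$. By Markov's inequality, some choice satisfies both of the stated bounds.
\end{proof}

\begin{Theorem}\label{Thm-main}
For every $r\ge2$ there are constants $c,K_0>0$ with the following property. Suppose that a linear $[n,n-r,\ell]$ MDS array code over any field has $(1+\epsilon)$-optimal average repair bandwidth and commutation defect at most $\delta$, where $\epsilon,\delta\ge0$. Let
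\begin{equation*}
K=\min\{n^{1/2},\epsilon^{-1/6},\delta^{-1/16}\},
\end{equation*}
where a negative power of $0$ is $\infty$. If $K\ge K_0$, then
\begin{equation*}
\ell\ge\exp(cK\log K).
\end{equation*}
\end{Theorem}

\begin{proof}
We may increase $\epsilon$ to $K^{-6}$ and $\delta$ to $K^{-16}$. Let $k=\lfloor c_1K\rfloor$ and $m=2rk^2$, where $c_1=c_1(r)>0$ is small. For large $K_0$ we have $k\ge1$ and $m+r+1\le K^2\le n$. Lemma \ref{Le-reduce} gives operators that satisfy \eqref{Eqn-almost} with $O(K^{-16})$ in place of $\delta$, and for which $k^2\sum_j\eta_j=O(k^6K^{-6})$. Both hypotheses of Theorem \ref{Thm-dim} hold when $c_1$ is small enough. Hence
\begin{equation*}
(r\ell)^2>\frac12\binom{2rk^2}{k}\ge\frac12(2rk)^k,
\end{equation*}
which gives the claim.
\end{proof}

For commutative codes, the theorem determines $\log\ell$ up to a polynomial.

\begin{Corollary}\label{Cor-comm}
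Fix $r\ge2$, let $\epsilon>0$ be small, and let $n\ge\epsilon^{-1/3}$. Let $\ell^*$ be the least sub-packetization level of a commutative MDS array code with length $n$, $r$ parities and $(1+\epsilon)$-optimal average repair bandwidth, over any finite field. Then
\begin{equation*}
\exp\big(\Omega(\epsilon^{-1/6}\log(1/\epsilon))\big)\le\ell^*\le r^{\lceil(r-1)/\epsilon\rceil}.
\end{equation*}
The lower bound also holds for every $(\mu,n;r,s)$ PMDS array code that has such a local code, for all $\mu$ and $s$.
\end{Corollary}
\begin{proof}
The lower bound is Theorem \ref{Thm-main} with $\delta=0$. The code $\mathcal{C}_5$ of \cite{llt}, restated as Construction 1 in \cite{pmds}, has diagonal blocks and $\ell=r^{n'}$, where $n'\le n$. Its repair bandwidth is at most $1+(\lceil n/n'\rceil-1)(r-1)/(n-1)$ times the optimum. Taking $n'=\min\{n,\lceil(r-1)/\epsilon\rceil\}$ gives the upper bound. A PMDS array code has the same sub-packetization level as its local codes.
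\end{proof}

Theorem \ref{Thm-main} can also be read as a constraint on all linear codes.

\begin{Corollary}\label{Cor-tri}
For every $r\ge2$ there is $C>0$ such that every linear $[n,n-r,\ell]$ MDS array code with $(1+\epsilon)$-optimal average repair bandwidth and commutation defect $\delta$ satisfies at least one of
\begin{equation*}
n\le C\log^2(2\ell),\quad\epsilon\ge\frac1{C\log^6(2\ell)},\quad\delta\ge\frac1{C\log^{16}(2\ell)}.
\end{equation*}
\end{Corollary}
\begin{proof}
Theorem \ref{Thm-main} gives $K=O(\log(2\ell))$.
\end{proof}

\begin{Remark}
We have not optimized the exponents. One loss is inherent in the method. For $r=2$, products of $k$ model operators raise the weight of a word by $k$, so they span a space with $\kappa=o(1)$ once $k/\sqrt m\to\infty$. Lemma \ref{Le-model} therefore cannot be extended much beyond $k=\sqrt m$, and this argument cannot give a bound of the form $\exp(\Omega(1/\epsilon))$.
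\end{Remark}

\section{Conclusion}\label{sec:conc}
In this paper, we proved that long MDS array codes with commuting or almost commuting parity-check blocks need a sub-packetization level that is stretched-exponential in $1/\epsilon$ to reach $(1+\epsilon)$-optimal repair bandwidth. The bound holds over every field and carries over to PMDS array codes through their local codes. It shows that a polynomial sub-packetization level cannot be reached by a better choice of commutative ring, Jordan structure or linear repair scheme. Two questions remain open. The first is whether the exponent $1/6$ can be raised to $1$. The second is whether codes that are far from commutative obey a similar bound or admit better constructions.

\end{document}
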